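\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\LL{{\mathbf L}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\G{{\mathcal G}}
\def\MM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\HH{{\mathfrak H}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\M{\mathrm{M}}
\def\tr{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}

\title[Pointwise criteria]
{Pointwise criteria for Tate modules of abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the fibers of an $\ell$-adic local system can show that it is
the Tate module of an abelian scheme. We construct a compatible system of rank
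$8$ on a projective curve over a number field that comes from abelian varieties
at a dense set of points, at all points of finite characteristic, and over the
complex curve, but comes from no abelian scheme. Over $p$-adic fields we give an
example of rank $2$ in which every closed fiber is the Tate module of an elliptic
curve.

2020 Mathematics Subject Classification 14K15 (primary), 11G10, 11F80 (secondary)
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, $S$ a smooth geometrically connected
$k$-variety and $\ell$ a prime. An abelian scheme $\X\to S$ has a rational Tate
module $V_\ell(\X)$, which is a continuous $\Q_\ell$-representation of
$\pi_1(S)$. Let us call an $\ell$-adic local system on $S$ {\sl abelian} if it is
isomorphic to some $V_\ell(\X)$. We use the same word for representations of the
Galois group of a field, in particular for the fiber $\LL_s$ of a local system
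$\LL$ at a closed point $s$.

Grothendieck \cite{Grothendieck} proved that a homomorphism between the Tate
modules of two abelian $S$-schemes is algebraic as soon as one of its fibers is.
Liu and Zhu \cite{LZ} proved that over a number field all fibers of $\LL$ are
geometric in the sense of Fontaine and Mazur as soon as one of them is. This
leads to the question whether $\LL$ is abelian as soon as one of its fibers is.
Because of twists by characters of finite order, one has to allow a finite cover
of $S$ in the conclusion. Snowden and Tsimerman \cite{ST} gave a sufficient
condition for a local system of rank two on a punctured curve to be abelian. (See
\cite{KP,BL} for related problems over finite fields.)

In this note we answer the question in the negative, even when all primes $\ell$
are used at once. Our main result (Theorem \ref{main}) contains the following
statement.

{\sl There is a compatible system $(\LL_\ell)$ on a projective curve $S$ over a
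number field that is abelian on $S_\C$ and at infinitely many closed points, while
no $\LL_\ell$ becomes abelian on any cover of $S$.}

The rank of this system is $8$. If two primes $\ell$ are left out then there are
examples of rank $2$ with cyclotomic determinant, and over a $p$-adic field
{\sl every} closed fiber of these is abelian (Theorem \ref{two}). For systems that
have an abelian multiple we determine the obstruction exactly and show that
rank $8$ cannot be lowered (Theorem \ref{root}).

The closest earlier work is that of Patrikis, Voloch and Zarhin \cite{PVZ}. They
used abelian eightfolds over number fields, with multiplication by a totally
definite quaternion algebra split at all finite places, to obtain compatible
systems of Galois representations that are not abelian although their doubles are.
We take this device from them. The families to which we apply it, built from two
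quaternion algebras over a real quadratic field, are of the kind introduced by
Faltings \cite{FaltingsA}. What is added here is the behavior of the fibers and
the exact form of the obstruction.

Two harder problems are {\sl not} solved here. We do not decide whether a local
system over a number field with one abelian fiber is a direct summand of an
abelian one. Nor do we decide whether it is abelian when all its closed fibers
are; we prove this only for direct summands of abelian local systems
(Proposition \ref{generic}).

Here is the plan of the paper. Section \ref{av} collects facts about endomorphism
algebras, and Section \ref{ls} facts about specialization. The results are stated
in Section \ref{mr}. We prove Theorem \ref{root} in Section \ref{roots}. Section
\ref{quat} prepares the linear algebra for the proof of Theorem \ref{main}, which
occupies Section \ref{eight}. Section \ref{surf} deals with rank two.

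\section{Abelian varieties}
\label{av}

Let $Y$ be an abelian variety over a field $K$ and
$\End^0_K(Y)=\End_K(Y)\otimes\Q$. We write $\End^0(Y)$ for the same algebra over
an algebraic closure. Choose a $K$-isogeny
\begin{equation}
\label{dec}
Y\sim\prod_i X_i^{n_i}
\end{equation}
with $K$-simple, mutually non-isogenous $X_i$. Let $\Delta_i=\End^0_K(X_i)$, let
$E_i$ be its center and let $d_i^2=\dim_{E_i}\Delta_i$. Then
$\End^0_K(Y)=\prod_i\M_{n_i}(\Delta_i)$. All subalgebras below are assumed to
contain the identity element.

\begin{defn}
A division algebra is {\sl exceptional} if it is a totally definite quaternion
algebra over a totally real number field and is split at every finite place.
\end{defn}

The number of ramified places of a quaternion algebra is even. Hence the center
of an exceptional algebra has even degree over $\Q$.

\begin{lem}
\label{div}
Let $m$ be a positive integer. Suppose that $\End^0_K(Y)\otimes\Q_\ell$ contains
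$\M_m(\Q_\ell)$ for every prime $\ell$. Then $m$ divides $n_id_i$ for all $i$, and
$m$ divides $n_i$ if $\Delta_i$ is not exceptional.
\end{lem}

\begin{proof}
Let $w$ be a finite place of $E_i$ and $d_{i,w}$ the local index of $\Delta_i$ at
$w$. The completion of $\M_{n_i}(\Delta_i)$ at $w$ is a matrix algebra of size
$n_id_i/d_{i,w}$ over a division algebra. Its identity is a sum of $m$ orthogonal
conjugate idempotents, so $m$ divides $n_id_i/d_{i,w}$. Therefore $n_id_i/m$ is
an integer divisible by all the $d_{i,w}$.

The index $d_i$ is the least common multiple of the local indices at all places
\cite[\S 32]{Reiner}. By Albert's classification \cite[\S 21]{Mumford}, $\Delta_i$
ramifies at an infinite place only if it is a totally definite quaternion algebra.
So, unless $\Delta_i$ is exceptional, $d_i$ is the least common multiple of the
$d_{i,w}$ with finite $w$. In that case $d_i$ divides $n_id_i/m$.
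\end{proof}

\begin{sect} {\bf Tate modules}.
\label{falt}
Suppose that $K$ is finitely generated over $\Q$. By theorems of Faltings
\cite{FaltingsC}, the $\Gal(K)$-module $V_\ell(Y)$ is semisimple and
\[\Hom_K(Y,Y')\otimes\Q_\ell=\Hom_{\Gal(K)}(V_\ell(Y),V_\ell(Y'))\]
for every abelian variety $Y'$ over $K$. It follows that
\[V_\ell(X_i)\otimes\bar\Q_\ell=\bigoplus_{\sigma:E_i\to\bar\Q_\ell}
\bar\Q_\ell^{\,d_i}\otimes W_{i,\sigma},\]
where the $W_{i,\sigma}$ are irreducible and mutually non-isomorphic, of dimension
$2\dim(X_i)/d_i[E_i:\Q]$.

We call an $\ell$-adic representation $U$ {\sl symplectic} if it has a
non-degenerate alternating equivariant pairing $U\times U\to\Q_\ell(1)$. The Weil
pairing of a polarization makes every abelian representation symplectic.
\end{sect}

\begin{lem}
\label{sign}
Suppose that $K$ is finitely generated over $\Q$ and $\Delta_i$ is exceptional. If
$U$ is a semisimple symplectic representation of $\Gal(K)$ then each $W_{i,\sigma}$
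has even multiplicity in $U\otimes\bar\Q_\ell$.
\end{lem}

\begin{proof}
Put $W=W_{i,\sigma}$. The Rosati involution of a polarization of $X_i$ is the
standard involution of $\Delta_i$ \cite[\S 21]{Mumford}. It is trivial on $E_i$,
so the Weil pairing is non-degenerate on $\bar\Q_\ell^{\,2}\otimes W$. On
$\M_2(\bar\Q_\ell)$ the standard involution is adjoint to an alternating form
$\epsilon$. Hence the Weil pairing equals $\epsilon\otimes b$, where
$b:W\times W\to\bar\Q_\ell(1)$ is equivariant, non-degenerate and {\sl symmetric}.

In particular, $W\cong W^*(1)$. Therefore the pairing of $U$ is non-degenerate on
the $W$-isotypic component $N\otimes W$ of $U\otimes\bar\Q_\ell$. By Schur's lemma
it has the form $c\otimes b$ there. The form $c$ on $N$ is non-degenerate and
alternating, so $\dim N$ is even.
\end{proof}

\begin{rem}
\label{ks}
If $U^{\oplus m}\cong V_\ell(Y)$ and $Y$ is $K$-isogenous to $Z^m$ then
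$U\cong V_\ell(Z)$, by the Krull--Schmidt theorem. If $\End^0_K(Y)$ contains
$\M_2(\Q)$ then $Y$ is $K$-isogenous to a square. Both statements hold for abelian
schemes as well.
\end{rem}

\section{Local systems and specialization}
\label{ls}

Let $k$ be a number field, $S$ a smooth geometrically connected $k$-variety and
$\Y\to S$ an abelian scheme with generic fiber $Y$. All $k(S)$-endomorphisms of
$Y$ extend to $\Y$, and they embed in the endomorphism ring of each fiber. We need
two further results.

\begin{sect} {\bf Fields of definition}.
\label{silv}
Let $n\ge3$ be an integer prime to the characteristic of a field $K$. If all
points of order $n$ of an abelian variety over $K$ are $K$-rational then all its
endomorphisms are defined over $K$ \cite{Silverberg}.
\end{sect}

\begin{sect} {\bf Generic points}.
\label{noot}
There is a closed point $s\in S$ with $\End^0(\Y_s)=\End^0(Y)$. Moreover, one may
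choose $s$ so that $\Gal(k(s))$ and $\pi_1(S)$ have the same image in the
automorphism group of $V_\ell(Y)$. This is an application of Hilbert's
irreducibility theorem due to Serre and Noot \cite[\S 10.6]{Serre}, \cite{Noot}.
By (\ref{falt}), such a point also satisfies
$\End^0_{k(s)}(\Y_s)=\End^0_{k(S)}(Y)$.
\end{sect}

\begin{prop}
\label{generic}
Let $\LL$ be a direct summand of $V_\ell(\Y)$. Suppose that $\LL_s$ is abelian at a
closed point $s$ with $\End^0_{k(s)}(\Y_s)=\End^0_{k(S)}(Y)$. Then $\LL$ is
abelian. In particular, $\LL$ is abelian if all its closed fibers are.
\end{prop}

\begin{proof}
Let $R$ be the common endomorphism algebra and let $\LL_s\cong V_\ell(Z)$. Since
$V_\ell(Z)$ embeds in $V_\ell(\Y_s)$, it follows from (\ref{falt}) that $Z$ is
isogenous to the factor of $\Y_s$ cut out by an idempotent $e\in R$. An isomorphism
$\LL_s\cong eV_\ell(\Y_s)$ extends to an endomorphism of the Galois module
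$V_\ell(\Y_s)$, that is, to an element of $R\otimes\Q_\ell$. Hence it commutes
with $\pi_1(S)$, and $\LL\cong eV_\ell(\Y)$. The last assertion follows from
(\ref{noot}).
\end{proof}

\section{Main results}
\label{mr}

A family $(\LL_\ell)$ of local systems, or of Galois representations, is called
{\sl abelian} if a single abelian scheme, or abelian variety, serves for all
$\ell$ under consideration.

\begin{thm}
\label{main}
Let $g\ge4$. There are a number field $k\subset\C$, a smooth projective
geometrically connected $k$-curve $S$ and, for every prime $\ell$, a
$\Q_\ell$-local system $\LL_\ell$ of rank $2g$ on $S$ with the following
properties.
\begin{itemize}
\item[(i)] The family $(\LL_\ell\oplus\LL_\ell)$ is abelian.
\item[(ii)] The restriction of $(\LL_\ell)$ to $S_\C$ is abelian.
\item[(iii)] The family $(\LL_{\ell,s})$ is abelian over $k(s)$ for a set of
algebraic points $s$ that is dense in the Riemann surface $S(\C)$. This set meets
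$S(k)$.
\item[(iv)] There is a smooth model $\cS$ of $S$ over a ring
$\mathcal O_k[1/N]$ such that each $\LL_\ell$ extends to $\cS[1/\ell]$ and, for
every closed point $x\in\cS$ of characteristic $p$, the family
$(\LL_{\ell,x})_{\ell\ne p}$ is abelian. In particular, $(\LL_\ell)$ is a
compatible system with Frobenius polynomials in $\Z[T]$.
\item[(v)] For no prime $\ell$ and no finitely generated extension $K'$ of $k(S)$
is the representation of $\Gal(K')$ on $\LL_\ell$ abelian.
\end{itemize}
\end{thm}

A point $s\in S(k)$ as in (iii) gives a decomposition
$\pi_1(S)=\pi_1(S_{\bar k})\rtimes\Gal(k)$. Thus $(\LL_\ell)$ is abelian on each
of the two factors but not on any open subgroup of their product.

\begin{thm}
\label{two}
Let $\delta$ be a product of two distinct primes and $p$ a prime that does not
divide $\delta$. There are a number field $k\subset\C$, a smooth projective
geometrically connected $k$-curve $S$ and, for every $\ell\nmid\delta$, a
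$\Q_\ell$-local system $\LL_\ell$ of rank $2$ on $S$ with determinant $\Q_\ell(1)$
such that the following hold.
\begin{itemize}
\item[(i)] The family $(\LL_{\ell,s})$ is abelian for a set of algebraic points
$s$ that is dense in $S(\C)$.
\item[(ii)] If $F$ is a finite extension of $\Q_p$ that contains $k$ then
$(\LL_{\ell,x})$ is abelian for every closed point $x$ of $S_F$.
\item[(iii)] For no $\ell\nmid\delta$, no field $F\supset k$ and no finite
extension $K'$ of $F(S)$ is the representation of $\Gal(K')$ on $\LL_\ell$
abelian.
\end{itemize}
\end{thm}

\begin{thm}
\label{root}
Let $K$ be finitely generated over $\Q$, let $Y$ be an abelian variety over $K$ and
$m$ a positive integer. Suppose that for every prime $\ell$ we are given a
representation $U_\ell$ with $U_\ell^{\oplus m}\cong V_\ell(Y)$. Then:
\begin{itemize}
\item[(i)] The family $(U_\ell\oplus U_\ell)$ is abelian.
\item[(ii)] The family $(U_\ell)$ is abelian if and only if $U_\ell$ is symplectic
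for at least one $\ell$.
\item[(iii)] If $\dim U_\ell<8$ then $(U_\ell)$ becomes abelian over a finite
extension of $K$.
\end{itemize}
\end{thm}

\begin{rem}
By Theorem \ref{root}(iii), properties (i) and (v) of Theorem \ref{main} are
incompatible when $g\le3$.
\end{rem}

\section{Roots of Tate modules}
\label{roots}

\begin{proof}[Proof of Theorem \ref{root}]
We use the decomposition (\ref{dec}). By (\ref{falt}), the algebra
\[\End^0_K(Y)\otimes\Q_\ell=\End_{\Gal(K)}(U_\ell^{\oplus m})\]
contains $\M_m(\Q_\ell)$ for every $\ell$, so Lemma \ref{div} applies. Since $d_i=2$
for exceptional $\Delta_i$, we find that $m$ divides $2n_i$ for all $i$. Thus $Y^2$
is isogenous to an $m$th power, and (i) follows from Remark \ref{ks}.

The representation $U_\ell$ is semisimple, and $W_{i,\sigma}$ occurs in
$U_\ell\otimes\bar\Q_\ell$ with multiplicity $n_id_i/m$. Suppose that some $U_\ell$
is symplectic. If $\Delta_i$ is exceptional then $2n_i/m$ is even by Lemma
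\ref{sign}. So $m$ divides every $n_i$, and $(U_\ell)$ is abelian by Remark
\ref{ks}. The converse is clear. This proves (ii).

To prove (iii), enlarge $K$ so that all endomorphisms of $Y$ are defined over it.
Suppose that $(U_\ell)$ is not abelian. Then some $\Delta_i$ is exceptional, and
$[E_i:\Q]\ge2$. Embed $K$ in $\C$. The space $H_1(X_i(\C),\Q)$ is a vector space
over $\Delta_i$, so
\[\dim W_{i,\sigma}=\dim(X_i)/[E_i:\Q]\]
is even. If it were $2$, the Galois group would permute the two isotropic lines of
the symmetric form $b$ from the proof of Lemma \ref{sign}. Then $W_{i,\sigma}$
would become reducible over an extension of degree at most $2$. This contradicts
(\ref{falt}), because $\Delta_i$ does not change in that extension. Hence
$\dim W_{i,\sigma}\ge4$ for each $\sigma$, and $\dim U_\ell\ge4[E_i:\Q]\ge8$.
\end{proof}

\section{Three quaternion algebras}
\label{quat}

Let $E=\Q(\theta)$ with $\theta^2=5$. Let $\sigma_1,\sigma_2$ be its real
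embeddings, with $\sigma_1(\theta)>0$. Put
\[B_1=\left(\frac{-1,\theta}{E}\right),\quad
B_2=\left(\frac{-1,-\theta}{E}\right),\quad
D=\left(\frac{-1,-1}{E}\right).\]
The algebra $B_j$ is split at $\sigma_j$ and ramified at the other real place, so
it is a division algebra. The algebra $D$ is exceptional. Indeed, it comes from
the quaternion $\Q$-algebra ramified at $2$ and $\infty$, and $2$ is inert in $E$.
The field $E(\sqrt{-1})$ splits $D$.

The sum of the three Brauer classes is the symbol $(-1,\theta^2)$, which is
trivial. Hence
\[B_1\otimes_EB_2\otimes_ED=\End_E(V)\]
for an $8$-dimensional $E$-vector space $V$. The tensor product of the three
standard involutions is symplectic, being a product of an odd number of symplectic
involutions \cite[\S 2]{KMRT}. It is therefore adjoint to a non-degenerate
alternating form $\psi:V\times V\to E$.

Let $V_j$, $\psi_j$ and $B_{j,\R}$ be obtained from $V$, $\psi$ and $B_j$ by
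extension of scalars along $\sigma_j$. Then $V\otimes_\Q\R=V_1\oplus V_2$ and
$V_j=\R^2\otimes\R^4$. Here $B_{j,\R}=\M_2(\R)$ acts on the first factor. The other
two algebras become Hamilton's quaternions, which act on the second factor by left
multiplication and by conjugate right multiplication. So $\psi_j$ is the tensor
product of an alternating form on $\R^2$ and the definite norm form on $\R^4$. It
follows that
\[\HH_j=\{J\in B_{j,\R}\mid J^2=-1,\ \psi_j(x,Jx)>0\ \text{for}\ 0\ne x\in V_j\}\]
is one of the two half-planes of complex structures on $\R^2$.

Let $B_j^+$ be the group of elements of $B_j$ whose reduced norm is positive at
$\sigma_j$. It acts on $\HH_j$ by conjugation. Since $B_j$ is dense in $B_{j,\R}$,
all its orbits are dense. We call $J\in\HH_j$ {\sl rational} if it lies in $B_j$.
The algebra $B_j$ contains a square root of $-1$, and either this root or its
negative lies in $\HH_j$. Therefore the rational points are dense in $\HH_j$.

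\section{Abelian eightfolds}
\label{eight}

Choose a $\Z$-lattice $\Lambda\subset V$ on which $\tr_{E/\Q}\psi$ is integral. A
point $(J_1,J_2)$ of $\HH_1\times\HH_2$ gives the complex structure $J_1\oplus J_2$
on $V_1\oplus V_2$, with Riemann form $\tr_{E/\Q}\psi$. We obtain a polarized
complex abelian variety
\[Y(J_1,J_2)=(V_1\oplus V_2)/\Lambda\]
of dimension $8$. Its endomorphism algebra is the centralizer of $J_1\oplus J_2$
in $\End_\Q(V)$, and it contains $D$.

\begin{lem}
\label{ends}
\begin{itemize}
\item[(a)] Outside a countable union of proper closed analytic subsets of
$\HH_1\times\HH_2$ we have $\End^0(Y(J_1,J_2))=D$.
\item[(b)] If $J_j$ is rational for one $j$ then $\End^0(Y(J_1,J_2))$ contains
$E(J_j)\otimes_ED\cong\M_2(E(\sqrt{-1}))$.
\item[(c)] If both $J_1$ and $J_2$ are rational then $Y(J_1,J_2)$ is of CM type.
\item[(d)] If $b\in B_1^+$ then $Y(bJ_1b^{-1},J_2)$ is isogenous to $Y(J_1,J_2)$.
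\end{itemize}
\end{lem}

\begin{proof}
For each $u\in\End_\Q(V)$ the points where $u$ commutes with $J_1\oplus J_2$ form
a closed analytic subset. Suppose that it is the whole space. Then $u$ commutes with
all operators $(J_1-J_1')\oplus0$. The differences $J_1-J_1'$ span the traceless
part of $B_{1,\R}$, so $u$ commutes with $B_{1,\R}\oplus0$. In particular, it
commutes with the projection onto $V_1$, and hence it is $E$-linear. Since its
extension along $\sigma_1$ commutes with $B_1$, so does $u$. In the same way $u$
commutes with $B_2$. Thus $u\in D$, which proves (a).

A rational $J_j$ commutes with $J_1\oplus J_2$, which gives (b). In case (c) the
endomorphism algebra contains $E(J_1)\otimes_EE(J_2)\otimes_EE(\sqrt{-1})$, a
commutative semisimple $\Q$-algebra of dimension $16$. Finally, an element
$b\in B_1^+$ commutes with $J_2$, so it carries $J_1\oplus J_2$ to
$bJ_1b^{-1}\oplus J_2$. This gives (d).
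\end{proof}

Let $\Gamma_j$ be the group of elements of reduced norm $1$ in $B_j$ that preserve
$\Lambda$ and act trivially on $\Lambda/3\Lambda$. It is a torsion-free arithmetic
Fuchsian group, and $S_j=\Gamma_j\backslash\HH_j$ is compact because $B_j$ is a
division algebra. Let $\MM$ be the fine moduli scheme over $\Q$ of abelian
eightfolds with a polarization of the given degree and a basis of the points of
order $3$ \cite[Ch. 7]{GIT}. The product $\HH_1\times\HH_2$ embeds holomorphically
in the Siegel space, which is an unramified cover of a component of $\MM(\C)$. So
a basis of $\Lambda/3\Lambda$ gives a holomorphic immersion
\[\phi:S_1\times S_2\to\MM(\C).\]
It is algebraic, since its source is projective.

\begin{lem}
\label{descent}
There are a point $J_2^0\in\HH_2$, a number field $k\subset\C$, a model $S$ of
$S_1$ over $k$ and a $k$-morphism $S\to\MM_k$ that induces $\phi(\,\cdot\,,J_2^0)$
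such that the generic fiber $Y$ of the resulting abelian scheme $\Y\to S$ satisfies
\[\End^0_{k(S)}(Y)=\End^0(Y)=D.\]
\end{lem}

\begin{proof}
The image of $\phi$ is an irreducible surface. By Lemma \ref{ends}(c), its CM
points are dense, so it is defined over $\bar\Q$. By Lemma \ref{ends}(a), the
universal abelian scheme has endomorphism algebra $D$ at its geometric generic
point. Apply (\ref{noot}) to the smooth locus of this surface. We get a point
$(J_1^0,J_2^0)$ whose image is algebraic and for which
$\End^0(Y(J_1^0,J_2^0))=D$.

Let $C=\phi(S_1\times\{J_2^0\})$. A complex abelian variety isogenous to one over
$\bar\Q$ is defined over $\bar\Q$, together with any polarization and level
structure. By Lemma \ref{ends}(d), the curve $C$ has infinitely many algebraic
points. So it is defined over $\bar\Q$. Since $\phi$ is an immersion, $S_1$ is an
unramified cover of the normalization of $C$. Hence $S_1$ and its map to $\MM$
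descend to $\bar\Q$, and then to a number field.

The algebra $D$ commutes with $\Gamma_1$, so it acts on $\Y_\C$ up to isogeny and
$D\subset\End^0(Y)$. Specialization at $J_1^0$ gives equality. By (\ref{silv}),
all these endomorphisms are defined over $k(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first treat $g=4$. Let $\Y\to S$ be as in Lemma \ref{descent}. Since $D$ is
exceptional, for every prime $\ell$ we have
\begin{equation}
\label{split}
D\otimes_\Q\Q_\ell\cong\M_2(E\otimes_\Q\Q_\ell)\supset\M_2(\Q_\ell).
\end{equation}
Let $e_\ell\in\M_2(\Q_\ell)$ be an idempotent of rank one and put
$\LL_\ell=e_\ell V_\ell(\Y)$. Then
\[\LL_\ell\oplus\LL_\ell\cong V_\ell(\Y).\]
So $\LL_\ell$ has rank $8$ and (i) holds.

(ii) Choose a rational $J_2'\in\HH_2$, and let $\Y'\to S_\C$ be the abelian scheme
attached to $\phi(\,\cdot\,,J_2')$. The algebra $E(J_2')\otimes_ED$ commutes with
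$\Gamma_1$ and acts on every fiber. Hence it acts on $\Y'$, which is therefore
isogenous to the square of an abelian scheme $\X\to S_\C$. The schemes $\Y_\C$ and
$\Y'$ have the same monodromy representation, namely the action of $\Gamma_1$ on
$\Lambda$. So their Tate modules are isomorphic. By Remark \ref{ks},
$\LL_\ell|_{S_\C}\cong V_\ell(\X)$ for all $\ell$.

(iii) Let $s\in S(\C)$ be the image of a rational point of $\HH_1$. Such points are
dense. By Lemma \ref{ends}(b), $\End^0(\Y_s)$ contains $\M_2(\Q)$. It is therefore
not a division algebra, so $s$ does not lie over the generic point of $S$. In other
words, $s$ is algebraic. By (\ref{silv}), all endomorphisms of $\Y_s$ are defined
over $k(s)$, and $(\LL_{\ell,s})$ is abelian by Remark \ref{ks}. After enlarging
$k$ we may assume that one such point lies in $S(k)$.

(iv) Spread out $S$, $\Y$, its level structure and its endomorphisms over
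$\mathcal O_k[1/N]$, with $N$ divisible by $3$. Then $e_\ell V_\ell(\Y)$ is defined
on $\cS[1/\ell]$. Let $x$ be a closed point, with residue field $\kappa$ of order
$q$, and decompose $\Y_x$ over $\kappa$ as in (\ref{dec}). By (\ref{silv}), the
algebras $\Delta_i$ do not change when $\kappa$ is extended.

We claim that no $\Delta_i$ is exceptional. By Tate's theorem \cite{Tate}, $E_i$ is
generated by the Frobenius endomorphism $\pi$, all of whose conjugates have
absolute value $\sqrt q$. If $E_i$ is totally real then $\pi^2=q$. Applying Tate's
theorem over the quadratic extension of $\kappa$, we get $E_i=\Q(\pi^2)=\Q$. But
the center of an exceptional algebra has even degree. This proves the claim.

By (\ref{split}), Lemma \ref{div} applies to $\Y_x$ with $m=2$. So all $n_i$ are
even, $\Y_x$ is $\kappa$-isogenous to a square, and (iv) follows from Remark
\ref{ks}.

(v) Over $K'$ the variety $Y$ is simple, with exceptional endomorphism algebra $D$.
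By (\ref{falt}), each of its two irreducible constituents $W_\sigma$ occurs twice
in $V_\ell(Y)\otimes\bar\Q_\ell$, and hence once in $\LL_\ell\otimes\bar\Q_\ell$.
By Lemma \ref{sign}, $\LL_\ell$ is not symplectic over $K'$. So it is not abelian.

Now let $g>4$. Choose an elliptic curve $A$ over $k$, enlarge $N$ so that $A$ has
good reduction over $\mathcal O_k[1/N]$, and replace $\LL_\ell$ by
$\LL_\ell\oplus V_\ell(A^{g-4})$. Properties (i)--(iv) persist. The constituents
$W_\sigma$ have dimension $4$, so they still occur exactly once, and (v) follows as
before.
\end{proof}

\section{Abelian surfaces}
\label{surf}

Let $B$ be the quaternion $\Q$-algebra ramified exactly at the two prime divisors
of $\delta$. It is an indefinite division algebra, and it is split at $p$.

\begin{lem}
\label{square}
Let $\kappa$ be a finite field of characteristic $p$ and $A$ an abelian surface over
$\kappa$ with $B\subset\End^0_\kappa(A)$. Then $A$ is $\kappa$-isogenous to the
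square of an elliptic curve.
\end{lem}

\begin{proof}
Suppose that $A$ is simple. Let $\Delta=\End^0_\kappa(A)$, with center $C$ and
$\dim_C\Delta=d^2$. By Tate's theorems \cite{Tate}, $d[C:\Q]=4$ and $\Delta$ is
split at all finite places of $C$ that do not divide $p$. Since $\Delta$ is not
commutative, $d$ equals $2$ or $4$. If $d=4$ then $C=\Q$, and $\Delta$ can ramify
only at $p$ and $\infty$. Its index is then at most $2$, a contradiction. If $d=2$
then $\Delta=B\otimes_\Q C$ for reasons of dimension. This algebra is split above
$p$ and $\infty$ as well, so it is a matrix algebra, again a contradiction.

Thus $A$ is isogenous to a product of two elliptic curves. If they were not
isogenous, $B$ would embed in the endomorphism algebra of each. That algebra is
commutative or a definite quaternion algebra, so this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $O\subset B$ be a maximal order and $n\ge3$ an integer prime to $p\delta$. Let
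$S$ be a geometric component of the Shimura curve that classifies abelian surfaces
with an action of $O$ and a full level $n$ structure \cite{Buzzard}. It is a smooth
projective curve over a number field $k$. It carries a universal abelian scheme
$\Y$ with constant $n$-torsion. The monodromy group of $\Y$ over $S(\C)$ is a
congruence subgroup of the group of units of norm $1$ in $O$; in particular, it is
infinite.

For $\ell\nmid\delta$ choose an idempotent $e_\ell$ of rank one in
$O\otimes\Z_\ell\cong\M_2(\Z_\ell)$ and put $\LL_\ell=e_\ell V_\ell(\Y)$. Then
$\LL_\ell\oplus\LL_\ell\cong V_\ell(\Y)$.

(i) The CM points of $S$ are algebraic and dense in $S(\C)$. At such a point
$\End^0(\Y_s)=B\otimes_\Q L\cong\M_2(L)$, where $L$ is an imaginary quadratic
subfield of $B$. So (i) follows from (\ref{silv}) and Remark \ref{ks}.

Enlarge $k$ so that one CM point $s$ lies in $S(k)$. The character
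$\det\LL_\ell$ is trivial on $\pi_1(S_{\bar k})$, since the monodromy has reduced
norm $1$. It is therefore determined by its fiber at $s$, which is $\Q_\ell(1)$.

(ii) Let $F'$ be the residue field of $x$, with ring of integers $R$ and finite
residue field $\kappa$. The surface $\Y_x$ has potentially good reduction. Indeed,
$B$ acts on the rational character group of the toric part of a semistable
reduction, and this vector space has dimension at most $2$, so it is zero. Since
all points of order $n$ are $F'$-rational, $\Y_x$ has good reduction over $F'$
\cite[\S 2]{SerreTate}. Let $\mathcal A$ be its model over $R$ and $A$ the special
fiber. By Lemma \ref{square}, $A$ is isogenous to $Z_0^2$ for an elliptic curve
$Z_0$ over $\kappa$.

Consider the $p$-divisible group $\G=e_p\mathcal A[p^\infty]$ over $R$. Its square
is $\mathcal A[p^\infty]$, so $\G_\kappa^2$ is isogenous to $Z_0[p^\infty]^2$. The
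Krull--Schmidt theorem for rational Dieudonn\'e modules gives an isogeny
$Z_0[p^\infty]\to\G_\kappa$. Replacing $Z_0$ by its quotient by the kernel, we may
assume that $Z_0[p^\infty]\cong\G_\kappa$.

By the theorem of Serre and Tate \cite[Th. 1.2.1]{Katz}, the deformations of $Z_0$
over the artinian quotients of $R$ are the same as those of its $p$-divisible
group. So $\G$ determines a formal elliptic curve over $R$ that lifts $Z_0$. Its
zero section is an ample divisor, so it comes from an elliptic curve $Z$ over $R$,
with $Z[p^\infty]\cong\G$. Hence $V_p(Z_{F'})\cong\LL_{p,x}$.

For $\ell\nmid p\delta$ the representations $V_\ell(Z_{F'})$ and $V_\ell(\Y_x)$ are
unramified. They are given by the action of $\Gal(\kappa)$ on $V_\ell(Z_0)$ and
$V_\ell(A)$ respectively. So
$V_\ell(Z_{F'})^{\oplus2}\cong\LL_{\ell,x}^{\oplus2}$, and therefore
$V_\ell(Z_{F'})\cong\LL_{\ell,x}$. This proves (ii).

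(iii) We may assume that $F$ is algebraically closed. Let $S'$ be the smooth
projective curve with function field $K'$. Suppose that $\LL_\ell$ is the Tate
module of an elliptic curve over $K'$. Since $\LL_\ell$ is unramified on $S'$, this
elliptic curve has good reduction everywhere, by the criterion of N\'eron, Ogg and
Shafarevich \cite[Th. 1]{SerreTate}. Its $j$-invariant has no poles and is
therefore constant. So $\Gal(K')$ acts on its Tate module through a finite group.
This contradicts the fact that $\Y$ has infinite monodromy.
\end{proof}

\end{document}
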